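\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[An elementary proof for $F_4$]
{An elementary proof that $F_4$ has a non-naturally reductive Einstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one trace computation and the irreducibility of a cubic, we reprove the
theorem of Chen and Liang that $F_4$ has a left invariant Einstein metric which
is not naturally reductive. The proof needs neither the classification of
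naturally reductive metrics nor the Ochiai--Takahashi theorem.
\end{abstract}

\maketitle

\section{Introduction}
An Einstein metric is a Riemannian metric whose Ricci tensor is a constant
multiple of the metric. General references for the homogeneous case are
\cite{Be,WZ2}.

On compact simple Lie groups, D'Atri and Ziller \cite{DZ} construct many
naturally reductive Einstein metrics, and ask whether there are other left
invariant ones. Examples are found in \cite{Mo} on $SU(n)$ for $n\geq 6$, and in
\cite{AMS} on $E_6$, $E_7$, $E_8$ and on most orthogonal and symplectic groups.
The case of $F_4$ is settled by Chen and Liang \cite{CL}, and further proofs are
contained in \cite{CCD,CS,YD1,YD2}. All of these proofs exclude natural
reductivity by the classification in \cite{DZ}. That classification depends in
turn on the theorem of Ochiai and Takahashi \cite{OT} on isometry groups of left
invariant metrics.

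We give a proof which uses only textbook facts. The metric is that of Chen and
Liang, and it is defined by a root of a cubic. The new observation is that this
cubic also controls the isometries. Because it is irreducible, each eigenspace
of the Laplacian lies in an eigenspace of the bi-invariant Laplacian. Every
isometry therefore preserves the bi-invariant metric, and a single geodesic then
rules out natural reductivity. In this way we obtain the following theorem.

\begin{theorem}[\cite{CL}]\label{main}
There is a left invariant Einstein metric on the compact simple Lie group $F_4$
which is not naturally reductive with respect to any transitive group of
isometries.
\end{theorem}

\section{The earlier work on Einstein metrics on $F_4$}
A Riemannian manifold is naturally reductive if it can be written as $L/L_0$,
with $L$ a Lie group of isometries, in such a way that for some reductive
decomposition $\fl=\fl_0\oplus\mathfrak p$ the maps
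$Y\mapsto[X,Y]_{\mathfrak p}$, $X\in\mathfrak p$, are skew-symmetric on
$\mathfrak p$. The group $L$ is not prescribed, so a negative statement requires
some control of all isometries. This is what \cite{DZ,OT} provide in the earlier
proofs.

These proofs differ in how they find the metric. In \cite{CL}, the Lie algebra
is decomposed by the theory of involution pairs, and the curvature is computed
from the Levi-Civita connection and from highest weights. In \cite{CCD,CS},
larger families of metrics are treated with Gr\"obner bases. Closest to our
computation is the work of Yan and Deng \cite{YD1,YD2}. They study two-parameter
families attached to chains of subgroups taken from the classification
\cite{WZ1}, among them $Spin(8)\subset Spin(9)\subset F_4$.
Sections~\ref{secricci} and~\ref{seceinstein} are a short direct form of the
known computation for this chain. The new argument is in Section~\ref{secnat}.

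Let $G$ be a compact connected simple Lie group with Lie algebra $\g$. We write
$B$ both for minus the Killing form and for the bi-invariant metric it defines.
Besides basic representation theory, we use three standard facts.
\begin{enumerate}
\item[(A)] \cite[7.38]{Be} If $\langle\ ,\ \rangle$ is a left invariant metric on
$G$ and $\{X_a\}$ is an orthonormal basis of $\g$ for it, then
$$\Ric(X,X)=\frac12B(X,X)-\frac12\sum_a\langle[X,X_a],[X,X_a]\rangle
+\frac14\sum_{a,b}\langle[X_a,X_b],X\rangle^2.$$
\item[(B)] \cite[Ch.~X, \S\S2--3]{KN} Every geodesic of a naturally reductive
manifold is an orbit of a one-parameter group of isometries.
\item[(C)] \cite[Ch.~V, Theorem~4.1]{He} The connected isometry group of the
symmetric space $(G,B)$ consists of the maps $p\mapsto g_1pg_2^{-1}$ with
$g_1,g_2\in G$.
\end{enumerate}

\section{A Ricci curvature formula associated with the subgroup $Spin(8)$}
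\label{secricci}
From now on $G=F_4$. As a module over its subalgebra $\fk=\mathfrak{so}(9)$, the
Lie algebra $\g$ is the sum of $\fk$ and the $16$-dimensional spin module
\cite[\S4.2]{Ba}. Restricting to $H=Spin(8)$, we get
$$\g=\h_0\oplus\h_1\oplus\h_2\oplus\h_3,\qquad \fk=\h_0\oplus\h_1,$$
where $\h_0=\mathfrak{so}(8)$, $\h_1$ is the vector module, and $\h_2,\h_3$ are
the half-spin modules. The summands have dimensions $28,8,8,8$. They are
irreducible and pairwise inequivalent, hence orthogonal for every
$\Ad(H)$-invariant bilinear form. The center $\mathbb Z_2\times\mathbb Z_2$ of
$H$ acts on them by its four characters, so
\begin{equation}\label{grading}
[\h_0,\h_i]\subset\h_i,\quad[\h_i,\h_i]\subset\h_0,\quad[\h_i,\h_j]\subset\h_k
\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}

For $0\leq i,j,k\leq3$ and a $B$-unit vector $e\in\h_i$, put
$$w^i_{jk}=\sum_{a,b}B([e,e_a],e_b)^2,$$
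where $e_a$ and $e_b$ run over $B$-orthonormal bases of $\h_j$ and $\h_k$. The
sum is an invariant quadratic form on the irreducible module $\h_i$, so it does
not depend on the unit vector $e$. Summing over a basis of $\h_i$ shows that
$w^i_{jk}\dim\h_i$ is symmetric in $i,j,k$; these are the structure constants of
\cite{WZ2}. Moreover $\sum_{j,k}w^i_{jk}=-\mathrm{tr}(\ad\,e)^2=1$.

\begin{lemma}\label{weights}
With $\{i,j,k\}=\{1,2,3\}$, the non-zero constants are
$$w^0_{00}=\frac69,\qquad w^0_{ii}=\frac19,\qquad
w^i_{0i}=w^i_{i0}=\frac7{18},\qquad w^i_{jk}=\frac19.$$
\end{lemma}
\begin{proof}
All other constants vanish by (\ref{grading}). The roots of $\h_0$ are
$\pm\theta_a\pm\theta_b$ with $1\leq a<b\leq4$, and their squares add up to
$12\sum\theta_a^2$. The weights of $\h_1$ are $\pm\theta_a$, and those of
$\h_2,\h_3$ are $\frac12(\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4)$ with an
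even, respectively odd, number of minus signs. In each of these three cases the
squares add up to $2\sum\theta_a^2$. So for $e\in\h_0$ the traces of
$(\ad\,e)^2$ on the four summands are in the ratio $6:1:1:1$, which gives the
first two values. The others follow from $8w^i_{0i}=28w^0_{ii}$ and
$2w^i_{0i}+2w^i_{jk}=1$.
\end{proof}

For $x,y>0$, consider the left invariant metric
\begin{equation}\label{metric}
\langle\ ,\ \rangle=x\cdot B|_{\h_0}+y\cdot B|_{\h_1}+B|_{\h_2}+B|_{\h_3}.
\end{equation}
Its Ricci tensor is $\Ad(H)$-invariant. Hence the summands are orthogonal for
$\Ric$, and $\Ric=r_i\langle\ ,\ \rangle$ on $\h_i$ for some constants $r_i$.

\begin{proposition}\label{ricci}
For the metric $(\ref{metric})$ we have
$$36r_0=\frac6x+\frac x{y^2}+2x,\qquad 36r_1=\frac{14}y-\frac{7x}{y^2}+2y,\qquad
36r_2=36r_3=18-7x-2y.$$
\end{proposition}
\begin{proof}
Put $(u_0,u_1,u_2,u_3)=(x,y,1,1)$, and apply (A) to $X=e/\sqrt{u_i}$, where
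$e\in\h_i$ is a $B$-unit vector. Since $w^i_{jk}=w^i_{kj}$, we get the familiar
formula (compare \cite{AMS})
$$r_i=\sum_{j,k}w^i_{jk}\Big(\frac1{2u_i}-\frac{u_k}{2u_iu_j}
+\frac{u_i}{4u_ju_k}\Big)
=\sum_{j,k}w^i_{jk}\,\frac{u_i^2-(u_j-u_k)^2}{4u_iu_ju_k}.$$
Now insert the values from Lemma~\ref{weights}.
\end{proof}

\section{An Einstein metric on the compact simple Lie group $F_4$}
\label{seceinstein}
Let $f(t)=4t^3-14t^2+37t-35$. Then $f'(t)=12t^2-28t+37$ is always positive,
$f(1)=-8$ and $f(\frac32)=\frac52$. So $f$ has exactly one real root. For the
rest of the paper we fix $x$ and $y$ by
\begin{equation}\label{solution}
f(y)=0,\qquad 1<y<\frac32,\qquad x=\frac{3y}{y^2+4}.
\end{equation}

\begin{proposition}\label{einstein}
The metric given by $(\ref{metric})$ and $(\ref{solution})$ is Einstein.
\end{proposition}
\begin{proof}
By Proposition~\ref{ricci}, $r_2=r_3$ and
\begin{align*}
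36(r_0-r_1)&=\frac{2(x-y)}{xy^2}\big(x(y^2+4)-3y\big),\\
36(r_1-r_2)&=\frac{y-1}{y^2}\big(7x(y+1)+4y^2-14y\big).
\end{align*}
By the choice of $x$, the last factor of the first line is zero, and the last
factor of the second line is $yf(y)/(y^2+4)=0$.
\end{proof}

\begin{remark}
Here $x\approx0.7019$ and $y\approx1.3842$. Up to the numbering of the summands,
this is the fourth solution in \cite{CL}, where the cubic $f$ also appears.
\end{remark}

\section{The Einstein metric is not naturally reductive}\label{secnat}

\begin{lemma}\label{independent}
The numbers $1/x$, $1/y$, $1$ are linearly independent over $\mathbb Q$.
\end{lemma}
\begin{proof}
The number $2y$ is a root of the monic polynomial $s^3-7s^2+37s-70$ and lies
strictly between $2$ and $3$, so it is irrational. Thus $f$ has no rational root
and is irreducible over $\mathbb Q$. Hence $(y^2+4)/3$, $1$, $y$ are linearly
independent, and we divide them by $y$.
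\end{proof}

In the next proof we split the Laplacian into commuting parts, as is done in
\cite{BB} for Riemannian submersions with totally geodesic fibres.

\begin{proposition}\label{isometry}
Every isometry of $(G,\langle\ ,\ \rangle)$ is an isometry of $(G,B)$.
\end{proposition}
\begin{proof}
For $\fl=\h_0,\fk,\g$, let $C_\fl=-\sum e_a^2$, where $\{e_a\}$ is a
$B$-orthonormal basis of $\fl$, regarded as left invariant vector fields. The
Casimir operator $C_\fl$ commutes with $\fl$, and $\h_0\subset\fk\subset\g$, so
the three operators commute. Left invariant fields on a compact group are
divergence free. Hence the three operators are symmetric, $C_\g$ is the
Laplacian of $B$, and the Laplacian of $\langle\ ,\ \rangle$ is
$$\Delta=\frac1xC_{\h_0}+\frac1y(C_\fk-C_{\h_0})+(C_\g-C_\fk).$$

By the Peter--Weyl theorem, $L^2(G)$ has an orthonormal basis of matrix
coefficients which are joint eigenfunctions of $C_{\h_0},C_\fk,C_\g$. The three
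eigenvalues $a,b,c$ of such a function are rational. Indeed, $\h_0,\fk,\g$ are
simple, and by Lemma~\ref{weights} their Killing forms are the restrictions of
$-\frac69B$, $-\frac79B$, $-B$. The Casimir operator of a Killing form acts on
the irreducible module of highest weight $\lambda$ by the rational number
$(\lambda,\lambda+2\delta)$, where $2\delta$ is the sum of the positive roots.

The eigenvalue of $\Delta$ on the same function is $a/x+(b-a)/y+(c-b)$. By
Lemma~\ref{independent}, this number determines $c$. So $C_\g$ is a scalar on
each eigenspace of $\Delta$. An isometry of $\langle\ ,\ \rangle$ preserves
these eigenspaces, and their sum is dense in $C^\infty(G)$. It therefore
commutes with $C_\g$. Then it preserves the principal symbol of $C_\g$, and
hence the metric $B$.
\end{proof}

\begin{proposition}\label{geodesic}
Some geodesic of $(G,\langle\ ,\ \rangle)$ is not an orbit of a one-parameter
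group of isometries.
\end{proposition}
\begin{proof}
Write $\langle X,Y\rangle=B(AX,Y)$. For $v,Z\in\g$, the Koszul formula gives
$\langle\nabla_vv,Z\rangle=\langle[Z,v],v\rangle=B([v,Av],Z)$. So the velocity
$v(t)=\gamma(t)^{-1}\gamma'(t)$ of a geodesic $\gamma$ satisfies the Euler
equation $Av'=[Av,v]$.

Since $w^1_{23}\neq0$, there are $v_1\in\h_1$ and $v_2\in\h_2$ with
$[v_1,v_2]\neq0$. Let $\gamma$ be the geodesic starting at the identity with
$v(0)=v_1+v_2$, and suppose that it is an orbit of a one-parameter group of
isometries. By Proposition~\ref{isometry} and (C), this group is
$p\mapsto\exp(tU)\,p\exp(-tW)$ for some $U,W\in\g$.

Left translations are isometries, so $\Ad(\exp tW)$ preserves
$\langle\ ,\ \rangle$ as well as $B$, and thus commutes with $A$. The numbers
$x,y,1$ are distinct by Lemma~\ref{independent}, so $\h_0$ is an eigenspace of
$A$, and $[W,\h_0]\subset\h_0$. No non-zero vector of
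$\h_1\oplus\h_2\oplus\h_3$ commutes with $\h_0$, and therefore $W\in\h_0$.

From $\gamma(t)=\exp(tU)\exp(-tW)$ we get $v(t)=\Ad(\exp tW)v(0)$. The Euler
equation at $t=0$ becomes
$$A[W,v_1+v_2]=(y-1)[v_1,v_2].$$
By (\ref{grading}), the left side lies in $\h_1\oplus\h_2$, while the right side
is a non-zero element of $\h_3$. This is a contradiction.
\end{proof}

By Proposition~\ref{einstein} the metric is Einstein, and by
Proposition~\ref{geodesic} and (B) it is not naturally reductive. This proves
Theorem~\ref{main}.

\begin{remark}
Proposition~\ref{geodesic} says that the metric is not even a geodesic orbit
metric; compare \cite{So}, where this is shown for the metrics of \cite{YD1}.
The bracket test at the end of its proof follows Nikonorov \cite{Ni}, who uses
\cite{OT} where we use Proposition~\ref{isometry}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AMS}
\textsc{A. Arvanitoyeorgos}, \textsc{K. Mori} and \textsc{Y. Sakane}, Einstein
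metrics on compact Lie groups which are not naturally reductive,
\textit{Geom. Dedicata} \textbf{160} (2012), 261--285.

\bibitem{Ba}
\textsc{J.C. Baez}, The octonions, \textit{Bull. Amer. Math. Soc.} \textbf{39}
(2002), 145--205.

\bibitem{BB}
\textsc{L. B\'erard-Bergery} and \textsc{J.-P. Bourguignon}, Laplacians and
Riemannian submersions with totally geodesic fibres, \textit{Illinois J. Math.}
\textbf{26} (1982), 181--200.

\bibitem{Be}
\textsc{A.L. Besse}, Einstein manifolds, Springer-Verlag, Berlin, 1987.

\bibitem{CCD}
\textsc{H. Chen}, \textsc{Z. Chen} and \textsc{S. Deng}, New non-naturally
reductive Einstein metrics on exceptional simple Lie groups, arXiv:1612.09373.

\bibitem{CL}
\textsc{Z. Chen} and \textsc{K. Liang}, Non-naturally reductive Einstein metrics
on the compact simple Lie group $F_4$, \textit{Ann. Global Anal. Geom.}
\textbf{46} (2014), 103--115; arXiv:1311.5288.

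\bibitem{CS}
\textsc{I. Chrysikos} and \textsc{Y. Sakane}, Non-naturally reductive Einstein
metrics on exceptional Lie groups, arXiv:1511.03993.

\bibitem{DZ}
\textsc{J.E. D'Atri} and \textsc{W. Ziller}, Naturally reductive metrics and
Einstein metrics on compact Lie groups, \textit{Mem. Amer. Math. Soc.}
\textbf{18} (1979), no. 215.

\bibitem{He}
\textsc{S. Helgason}, Differential geometry, Lie groups, and symmetric spaces,
Academic Press, New York, 1978.

\bibitem{KN}
\textsc{S. Kobayashi} and \textsc{K. Nomizu}, Foundations of differential
geometry, Vol. II, Interscience, New York, 1969.

\bibitem{Mo}
\textsc{K. Mori}, Left invariant Einstein metrics on $SU(n)$ that are not
naturally reductive, Master Thesis, Osaka University, 1994.

\bibitem{Ni}
\textsc{Yu.G. Nikonorov}, On left-invariant Einstein Riemannian metrics that are
not geodesic orbit, arXiv:1612.02227.

\bibitem{OT}
\textsc{T. Ochiai} and \textsc{T. Takahashi}, The group of isometries of a left
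invariant Riemannian metric on a Lie group, \textit{Math. Ann.} \textbf{223}
(1976), 91--96.

\bibitem{So}
\textsc{N.P. Souris}, Einstein Lie groups, geodesic orbit manifolds and regular
Lie subgroups, arXiv:2109.08946.

\bibitem{WZ1}
\textsc{M. Wang} and \textsc{W. Ziller}, On normal homogeneous Einstein
manifolds, \textit{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{18} (1985),
563--633.

\bibitem{WZ2}
\textsc{M. Wang} and \textsc{W. Ziller}, Existence and non-existence of
homogeneous Einstein metrics, \textit{Invent. Math.} \textbf{84} (1986),
177--194.

\bibitem{YD1}
\textsc{Z. Yan} and \textsc{S. Deng}, Einstein metrics on compact simple Lie
groups attached to standard triples, \textit{Trans. Amer. Math. Soc.}
\textbf{369} (2017), 8587--8605.

\bibitem{YD2}
\textsc{Z. Yan} and \textsc{S. Deng}, Non-naturally reductive Einstein metrics
on normal homogeneous Einstein manifolds, arXiv:1703.09545.
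\end{thebibliography}
\end{document}
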